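\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\qd}{\mathfrak{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
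\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\textbf{The exact Hölder exponent of a set-indexed Wiener integral}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y_A=\int_Af\dd X$, where $X$ is a set-indexed Lévy process and $f$ is deterministic. Hannebicque and Herbin bounded the Hölder exponent of $Y$ at a fixed set from above and from below. We compute it exactly, for every Lévy-Khintchine triplet and every $f$ that is integrable around the set. It is the minimum of an exponent read from the jumps and of a deterministic index of Pruitt type. Under a weak covering condition, satisfied by $\R_+^p$, the formula holds almost surely at all sets simultaneously. We show that $f$ and the Blumenthal-Getoor exponent do not determine the answer, and we derive the multifractal spectrum of Lévy sheets.
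\end{abstract}

\tableofcontents
\bigskip

The local regularity of a Lévy process $\mathtt X$ on $\R_+$ is well understood. Without Gaussian part or drift, its Hölder exponent at a fixed time is $1/\beta$, where $\beta$ is the index introduced by Blumenthal and Getoor \cite{BG} (see also Pruitt \cite{Pr}). Jaffard \cite{Ja99} found the exponent at all times at once, by measuring how fast each time is approached by jumps, and Balança \cite{Ba} refined his analysis.

\medskip

Integrating a function $f$ against $\mathtt X$ destroys the stationarity on which these results rely. For additive processes, M.~Yang \cite{MY} extended Pruitt's inequalities and obtained upper and lower growth indices at the origin, which he shows to coincide under additional conditions. Multifractal analyses are available for models with more structure, such as time-changed Lévy processes \cite{BS}, multistable processes \cite{LL} and stable-like jump diffusions \cite{XY}. With several parameters, Lagaize \cite{La} studied two-parameter Lévy processes at a fixed point, and Durand and Jaffard \cite{DJ} analysed Lévy fields, a class different from the one considered here.

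\medskip

Our starting point is the work of Hannebicque and Herbin \cite{HH} on
\[ Y_A=\int_Af\dd X,\qquad A\in\A, \]
where $\A$ is a collection of subsets of a measure space $(\T,m)$ and $X$ is a Lévy process indexed by $\A$. Their main result \cite[Theorem 4.3]{HH} concerns a purely Poissonian $X$, a fixed $A$, and a function $f$ that is bounded near $A$. It states that, almost surely,
\begin{equation}\label{eq:HH}
\sup_{(a,q,q')}\min\Big\{\frac q\beta,\frac{q'}\beta+a\Big\}~\ls~\alpha_Y(A)~\ls~\inf_{(a,q)}\Big\{\frac q\beta+a\Big\}.
\end{equation}
Here $q$ and $q'$ are decay rates for the measure of the regions near $A$ where $|f|$ is respectively above and below the $a$-th power of the distance to $A$. The two sides differ in general, already on $\R_+$. They also point out that their lower bound argument does not extend to all sets at once.

\medskip

We replace (\ref{eq:HH}) by the identity
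\begin{equation}\label{eq:intro}
\alpha_Y(A)=\min\{\gamma(A),\kappa(A)\}.
\end{equation}
The exponent $\kappa(A)$ is the decay rate of the largest jump of $Y$ in the vicinity of $A$. The index $\gamma(A)$ is an explicit deterministic function of $f$ and of the triplet of $X$. A drift, a Gaussian part and an unbounded $f$ are all allowed. The identity holds almost surely at all sets simultaneously (Theorem \ref{th:all}), and at a fixed set $\kappa(A)$ is given by an integral test (Theorem \ref{th:fixed}). We are not aware of an earlier statement of either result for general $f$ and $X$, even on $\R_+$.

Two hypotheses remain. First, $f$ must be integrable around $A$. This holds whenever the lower bound in (\ref{eq:HH}) is not vacuous, and (\ref{eq:intro}) is false without it (Example \ref{ex:sheet}). Second, the simultaneous statement requires subexponential covering numbers. We do not know whether this can be dropped; it plays no role at a fixed set.

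\medskip

Section \ref{sec:frame} collects the properties of $\A$ that we need. In Section \ref{sec:int}, we introduce the Pruitt function of $Y$ and prove a maximal inequality. It rests on the Vapnik-Chervonenkis (VC) property of $\A$ and takes the place of the multiparameter martingale inequality of \cite{HH}. Section \ref{sec:crit} defines the exponents and compares the oscillation of $Y$ with its jumps.

In Section \ref{sec:reg}, we prove the main theorems and their analog for the localized exponent of \cite{HH}. We then show that the local $L^\beta$ decay of $f$ is a lower bound for $\alpha_Y(A)$ which improves (\ref{eq:HH}), and which is attained when the tail of the Lévy measure is regular. For irregular tails, no formula in terms of $f$ and $\beta$ can exist. We end with the multifractal spectrum of Lévy sheets.

\medskip

Notations: $K$ and $c$ are positive finite constants that may change from line to line, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $\dim_H$ is the Hausdorff dimension. Asymptotics in $\rho$ are taken as $\rho\to0^+$. For exponents, $\sup\varnothing=0$.

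\section{Set-indexed framework}\label{sec:frame}

\subsection{Indexing collection}

We keep the standing assumptions of \cite{HH}: $\A$ is an indexing collection of finite dimension $p$, and both $d_\A$ and $d_m(A,A')=m(A\triangle A')$ are compatible pseudo-metrics. Outside Section \ref{ssec:loc}, the proofs use only the following consequences.

\begin{enumerate}[(A1)]
\item $\A$ contains $\varnothing$, is closed under finite intersections, and $m$ is finite on $\A$. There is a countable $\D\subseteq\A$, containing $\varnothing$ and closed under finite intersections, such that each $A\in\A$ is the intersection of a non-increasing sequence $(A^n)$ in $\D$.
\item $d_\A(A\cap A'',A'\cap A'')\ls d_\A(A,A')$, and $d_\A(A^n,A)\to0$ whenever $A^n\downarrow A$.
\item If $A''\subseteq A'$, some $A\in\A$ between them satisfies $m(A\setminus A'')=m(A'\setminus A)$.
\item $\A$ has finite VC dimension.
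\end{enumerate}

The basic example is $\A=\{[0,t]:t\in\R_+^p\}\cup\{\varnothing\}$ with Lebesgue measure and $d_\A([0,s],[0,t])=|s-t|_\infty$, the empty set being at distance $0$ from $\{0\}$.

Properties (A1)--(A3) come from \cite[Definitions 1.1 and 1.15]{HH}. The class $\D$ is the union of the finite approximating collections $\A_n$, together with $\T$ if $\T\in\A$. As for (A4), finite dimension implies that each $(\A_n,\subseteq)$ has an order embedding $\phi$ into $\N^p$, and the next lemma applies.

\begin{lem}
The VC dimension of $\A$ is at most $p$.
\end{lem}

\begin{proof}
Suppose that $\A$ shatters $S=\{s_1,\dots,s_k\}$ with $k\gs2$. By approximation from above, some $\A_n$ contains sets $B_i$ with $B_i\cap S=S\setminus\{s_i\}$. Put $A_i=\bigcap_{j\neq i}B_j\in\A_n$, so that $A_i\subseteq B_j$ if and only if $i\ne j$. For each $i$, there is thus a coordinate $l$ with $\phi_l(A_i)>\phi_l(B_i)\gs\phi_l(A_j)$ for all $j\neq i$. Distinct indices $i$ need distinct coordinates, so $k\ls p$.
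\end{proof}

Let $\C_k$ be the class of sets $A_0\setminus(A_1\cup\dots\cup A_{k+1})$ with $A_i\in\A$, and let $\C=\bigcup_k\C_k$. By Sauer's lemma, each $\C_k$ is a VC class. For $C\in\C$, we write $C^n$ for the set obtained by replacing each $A_i$ with $A_i^n$. Then $\one_{C^n}\to\one_C$ pointwise.

\subsection{Vicinities and chains}

Let $B_\A(A,\rho)$ be the open ball for $d_\A$. As in \cite{HH}, the \emph{vicinity} and the \emph{divergence} are
\[ \V(A,\rho)=\bigcup_{A'\in B_\A(A,\rho)}A\triangle A',\qquad \qd(s,A)=\inf\{\rho>0:s\in\V(A,\rho)\}, \]
so that $\V(A,\rho)=\{s:\qd(s,A)<\rho\}$. We also use the class of \emph{local increments}
\[ \I(A,\rho)=\big\{A'\setminus A''~:~A',A''\in B_\A(A,\rho),~A''\subseteq A'\big\}. \]

\begin{lem}\label{lem:geo}
\begin{enumerate}[(i)]
\item $\V(A,\rho)$ is the union of the sets of $\I(A,\rho)$, and it is enough to take those with $A',A''\in\D$. In particular, it is measurable and grows with the ball $B_\A(A,\rho)$.
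\item Let $C\in\I(A,\rho)$. There is a refining sequence of ordered partitions of $C$, the $n$-th one into $2^n$ cells of equal measure, such that every union of consecutive cells belongs to $\I(A,3\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $A'$ is in the ball, so is $A\cap A'$ by (A2). Hence $A\setminus A'$ and $A'\setminus A$ belong to $\I(A,\rho)$. Conversely, $A'\setminus A''\subseteq(A\triangle A')\cup(A\triangle A'')$. Finally, a point of $A'\setminus A''$ lies in $A'^n\setminus(A'^n\cap A''^n)$ for large $n$, and both sets are then in the ball by (A2).

(ii) Write $C=A'\setminus A''$ and iterate (A3). Any $A_1$ between $A''$ and $A'$ satisfies $d_\A(A_1,A'')=d_\A(A'\cap A_1,A''\cap A_1)\ls d_\A(A',A'')<2\rho$, so $A_1\in B_\A(A,3\rho)$.
\end{proof}

\section{Integration with respect to a set-indexed Lévy process}\label{sec:int}

\subsection{The Pruitt function}

Let $X$ have triplet $(b,\sigma^2,\nu)$ for the truncation $\one_{|x|\ls1}$. No moment is assumed. We realize $X$ by means of a Gaussian white noise and of an independent Poisson process of \emph{atoms} $(s,x)$ with intensity $m\otimes\nu$. Put $\bar\nu(u)=\nu(|x|>u)$ and
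\[ \Phi(u)=\sigma^2u^2+\int(u^2x^2\wedge1)\,\nu(\mathrm dx),\qquad
\Psi(u)=bu+\int ux\big(\one_{|ux|\ls1}-\one_{|x|\ls1}\big)\,\nu(\mathrm dx). \]
Throughout, $f$ is measurable and $\Phi(f)+|\Psi(f)|$ is $m$-integrable on every $A\in\A$. This is the condition of Rajput and Rosiński \cite{RR} for $Y_A$ to be defined, and it covers the integrands of \cite{HH}. For $0<\theta\ls1$, one reads from the definitions that
\begin{equation}\label{eq:scal}
\theta^2\Phi(u)\ls\Phi(\theta u)\ls\Phi(u),\qquad|\Psi(\theta u)-\theta\Psi(u)|\ls\Phi(u).
\end{equation}
So the same integrability holds for $f/r$, for every $r>0$.

A \emph{jump of $Y$} is a pair $(s,J)$ with $J=f(s)x\neq0$, where $(s,x)$ is an atom. We call $|J|$ its size and $s$ its position. For $C\in\C$ and $r>0$, the Lévy-Itô decomposition at level $r$ gives, almost surely,
\begin{equation}\label{eq:LI}
\Delta Y_C=D_r(C)+Z_r(C)+\sum_{(s,J):\,s\in C,\,|J|>r}J,\qquad D_r(C)=r\int_C\Psi(f/r)\dd m.
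\end{equation}
Here $\Delta Y$ is the additive extension of $Y$. The term $Z_r=G+M_r$ consists of the Gaussian part $G$ and of the compensated sum $M_r$ of the jumps of size at most $r$. It is independent of the larger jumps. If $n_r(C)$ is the expected number of those larger jumps in $C$, then
\[ \mu_r(C):=\int_C\Phi(f/r)\dd m=r^{-2}\Var Z_r(C)+n_r(C). \]

\begin{de}[Pruitt function]
For $C\in\C$, $A\in\A$ and $\rho,r>0$, set
\[ H_r(C)=\int_C\Phi(f/r)\dd m+\Big|\int_C\Psi(f/r)\dd m\Big|,\qquad H_A(\rho,r)=\sup_{C\in\I(A,\rho)}H_r(C). \]
\end{de}

On $\R_+$, this is essentially the function used in \cite{Pr,MY}. The map $H_r$ is subadditive on disjoint unions, and (\ref{eq:scal}) yields
\begin{equation}\label{eq:mono}
H_{r'}(C)\ls2H_r(C)\qquad\text{for }r'\gs r.
\end{equation}

\subsection{A maximal inequality}

We use two classical facts.
\begin{enumerate}[$\diamond$]
\item (Haussler \cite{Ha}.) Let $Q$ be a finite measure. A class of VC dimension at most $V$ is covered by $N(\eps)\ls K(1+Q(\T)/\eps^2)^V$ balls of radius $\eps$ for $Q(\cdot\triangle\cdot)^{1/2}$, with $K=K(V)$.
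\item (Dudley; see \cite[Section 8.1]{Ve} and \cite[Chapter 2]{Du}.) Let $\xi$ have sub-Gaussian increments on a countable pseudo-metric space of diameter at most $\delta$, and vanish at one point. Then $\|\sup|\xi|\|_q\ls K\big(\int_0^\delta\sqrt{\log N(\eps)}\dd\eps+\delta\sqrt q\big)$ for $q\gs2$. If the integral is finite, $\xi$ is almost surely uniformly continuous.
\end{enumerate}
The next lemma is a Poissonian form of the local maximal inequalities for empirical processes on VC classes. The symmetrization argument is borrowed from that theory (see e.g.\ \cite{GK}).

\begin{lem}\label{lem:max}
Let $Z$ be the sum of a Gaussian white noise on $\T$ and of an independent compensated Poisson sum whose jumps have size at most $1$. Let $\mathcal E$ be a countable class of VC dimension at most $V$. Assume that $\Var Z(\T)\ls\Lambda$ and that $\Var Z(C)\ls v$ on $\mathcal E$, where $v\gs1$. Then, for $q\gs2$ and $L=q+\log(2+\Lambda)$,
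\[ \Big\|\sup_{C\in\mathcal E}|Z(C)|\Big\|_q\ls K(V)\big(\sqrt{vL}+L\big). \]
\end{lem}

\begin{proof}
By Fatou's lemma, we may assume that $\mathcal E$ is finite and that the jumps $(s_i,J_i)$ have finite total intensity. We may also add $\varnothing$ to $\mathcal E$. If $\xi_\varnothing=0$ and $\xi$ has sub-Gaussian increments for $Q(\cdot\triangle\cdot)^{1/2}$, the two facts above with $\delta=2(1+\max_{\mathcal E}Q)^{1/2}$ give
\begin{equation}\label{eq:dudley}
\big\|\max_{\mathcal E}|\xi|\big\|_q\ls K\big(1+\max_{\mathcal E}Q\big)^{1/2}\big(q+\log(2+Q(\T))\big)^{1/2}.
\end{equation}
This settles the Gaussian part.

For $k\gs0$, let $Q_k=\sum_iJ_i^{2^k}\delta_{s_i}$ and $S_k=\|\max_{\mathcal E}|Q_k-\Eb Q_k|\|_q$. We must bound $S_0$. Since $|J_i|\ls1$ and the intensity is finite, $S=\sup_kS_k<\infty$. With independent random signs $\epsilon_i$, symmetrization gives
\[ S_k\ls2\Big\|\max_{C\in\mathcal E}\Big|\sum_i\epsilon_iJ_i^{2^k}\one_C(s_i)\Big|\Big\|_q. \]
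Conditionally on the jumps, (\ref{eq:dudley}) applies with $Q=Q_{k+1}$. As $\Eb Q_{k+1}(C)\ls\Var Z(C)$, we have $\|\max_{\mathcal E}Q_{k+1}\|_q\ls v+S_{k+1}$. By Markov's inequality, $\log(2+Q_{k+1}(\T))$ exceeds $\log(2+\Lambda)+y$ with probability at most $e^{-y}$, so its $L^q$ norm is at most $L$. The Cauchy-Schwarz inequality now gives $S_k\ls K\sqrt{L(v+S_{k+1})}$. Hence $S^2\ls KL(v+S)$, which proves the claim.
\end{proof}

\subsection{Sample paths}

A map on $\A$ is \emph{outer continuous} if it is continuous along non-increasing sequences. By inclusion-exclusion, such a map $Y$ satisfies $\Delta Y_{C^n}\to\Delta Y_C$ for all $C\in\C$.

\begin{prop}\label{prop:version}
$Y$ has an outer continuous version, unique up to indistinguishability. For any measurable $W$, the versions associated with $f$ and $f\one_W$ almost surely have the same increments on all $C\in\C$ contained in $W$.
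\end{prop}

\begin{proof}
Uniqueness follows from (A1). Fix $A_0\in\D$ and let $\lambda=\sigma^2f^2m$. For each $k$, the process $G$ is almost surely uniformly continuous for $\lambda(\cdot\triangle\cdot)$ on the subsets of $A_0$ in $\C_k$ that are built from $\D$. So $G_A=\lim_nG_{A^n}$ is outer continuous, and $\Delta G_C=0$ simultaneously for all $C\in\C$ with $\lambda(C)=0$.

The process $Y^r=D_r+G+\sum_{|J|>r}J$ is therefore outer continuous. Let $\delta_r=r\vee(\Var M_r(A_0))^{1/2}$, which tends to $0$ with $r$. Lemma \ref{lem:max}, applied to the restriction of $M_r/\delta_r$ to $A_0$, shows that
\[ \Big\|\sup_{A\in\D,\,A\subseteq A_0}|Y_A-Y^r_A|\Big\|_2\ls K\delta_r. \]
Along a suitable sequence $r\to0$, the $Y^r$ are thus almost surely uniformly Cauchy on $\{A\in\D:A\subseteq A_0\}$ for each $A_0\in\D$. By outer continuity, the same holds on $\{A\in\A:A\subseteq A_0\}$. The limit is the required version.

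For the last claim, the difference of the two versions is the version associated with $f\one_{\T\setminus W}$. Its approximations $Y^r$ have zero increments on all $C\subseteq W$.
\end{proof}

From now on $Y$ is this version. In particular, it agrees with the uniform limit considered in \cite{HH}.

\section{Regularity criteria}\label{sec:crit}

\subsection{Exponents}

Define the oscillation and the largest jump near $A$ by
\[ \osc(A,\rho)=\sup_{C\in\I(A,\rho)}|\Delta Y_C|,\qquad J^*(A,\rho)=\sup\{|J|:(s,J)\text{ is a jump},~s\in\V(A,\rho)\}, \]
with $J^*=0$ if there is no such jump. The first supremum may be restricted to sets built from $\D$, so it is measurable. Since $Y_{A'}-Y_A=\Delta Y_{A'\setminus A}-\Delta Y_{A\setminus A'}$, it is within a factor $2$ of $\sup_{A'\in B_\A(A,\rho)}|Y_{A'}-Y_A|$. The Hölder exponent of \cite{HR,HH}, in which no polynomial is subtracted, is therefore
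\[ \alpha_Y(A)=\sup\{h\gs0:\osc(A,\rho)=\bigO(\rho^h)\}. \]

\begin{de}\label{de:exp}
For $A\in\A$, set
\begin{align*}
\gamma(A)&=\sup\big\{h\gs0:H_A(\rho,\rho^h)=\bigO(\rho^{-\eps})\text{ for every }\eps>0\big\},\\
\kappa(A)&=\sup\big\{h\gs0:J^*(A,\rho)=\bigO(\rho^h)\big\},\\
\chi(A)&=\sup\Big\{h\gs0:\int_{0<\qd(s,A)<\rho}\bar\nu\Big(\frac{\qd(s,A)^h}{|f(s)|}\Big)m(\mathrm ds)<\infty\text{ for some }\rho>0\Big\},
\end{align*}
with $\bar\nu(\infty)=0$. We say that $f$ is \emph{integrable around $A$} if $\int_{\V(A,\rho)}\Phi(f)\dd m<\infty$ for some $\rho>0$.
\end{de}

Of these three exponents, only $\kappa$ is random. Integrability around $A$ is automatic if some vicinity of $A$ is contained in an element of $\A$, as in the basic example. It also holds if $f$ is bounded on a vicinity of finite measure, which is the case whenever the supremum in (\ref{eq:HH}) is over a non-empty set.

\subsection{Bounding regularity with jumps}

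Bounding an exponent by means of nearby jumps is an idea of Jaffard \cite{Ja97}, adapted to vicinities in \cite{HH}. We need a form that is valid at all sets simultaneously.

\begin{lem}\label{lem:cell}
Consider a refining sequence of finite partitions of $C\in\C$ into elements of $\C$. Let $P_n(s)$ be the cell of the $n$-th partition containing $s$, and assume that $m(P_n(s))\to0$ for all $s\in C$. Then almost surely, every jump $(s,J)$ with $s\in C$ satisfies $\liminf_n|\Delta Y_{P_n(s)}-J|=0$.
\end{lem}

\begin{proof}
Fix $r>0$. There are finitely many jumps of size larger than $r$ in $C$. Given their number, their positions are independent with a law that is absolutely continuous with respect to $m$. So almost surely they lie in distinct cells for large $n$. For such a jump, (\ref{eq:LI}) then gives $\Delta Y_{P_n(s)}-J=D_r(P_n(s))+Z_r(P_n(s))$. Conditionally on the jumps larger than $r$, this tends to $0$ in $L^2$. Apply Fatou's lemma and let $r\to0$ along a sequence.
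\end{proof}

\begin{prop}\label{prop:jump}
Almost surely, $J^*(A,\rho)\ls\osc(A,3\rho)$ for all $A\in\A$ and $\rho>0$. In particular, $\alpha_Y(A)\ls\kappa(A)$ for all $A\in\A$.
\end{prop}

\begin{proof}
For each of the countably many pairs $A''\subseteq A'$ in $\D$, fix the partitions of $A'\setminus A''$ built in Lemma \ref{lem:geo}(ii); they do not depend on $A$ or $\rho$. Apply Lemma \ref{lem:cell} to all of them. By Lemma \ref{lem:geo}(i), a jump in $\V(A,\rho)$ lies in one such set $A'\setminus A''$ with $A',A''\in B_\A(A,\rho)$. The cells of its partitions belong to $\I(A,3\rho)$.
\end{proof}

\section{Regularity of the process $Y$}\label{sec:reg}

\subsection{Hölder regularity}

Say that $\K\subseteq\A$ is \emph{subexponential} if, for every $\eps>0$ and all small $\rho$, it can be covered by at most $\exp(\rho^{-\eps})$ balls of radius $\rho$. Every family of finite upper box dimension is subexponential.

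\begin{theo}[All sets simultaneously]\label{th:all}
Let $\K\subseteq\A$ be a countable union of subexponential families. With probability one, for every $A\in\K$ around which $f$ is integrable,
\[ \alpha_Y(A)=\min\{\gamma(A),\kappa(A)\}. \]
\end{theo}

In the basic example, the formula therefore holds at every point of $\R_+^p$, for every triplet and every $f$ for which $Y$ is defined.

\begin{theo}[Fixed set]\label{th:fixed}
Let $f$ be integrable around $A\in\A$. If $f=0$ $m$-a.e.\ on $\{s:\qd(s,A)=0\}$, for instance if $m(\V(A,\rho))\to0$, then
\[ \alpha_Y(A)=\min\{\gamma(A),\chi(A)\}\quad\text{a.s.} \]
In general, this holds almost surely on the event that no jump has its position in $\{s:\qd(s,A)=0\}$, and $\alpha_Y(A)=0$ almost surely on the complement.
\end{theo}

The covering condition is used only to prove $\alpha_Y\ls\gamma$, and integrability around $A$ only for the lower bound.

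\paragraph{Proof of the upper bound}

By Proposition \ref{prop:jump}, it remains to show that $\alpha_Y\ls\gamma$ on $\K$. Let $E(C,r)$ be the event that $C$ contains no jump of size larger than $r$ and that $|\Delta Y_C|\ls r$.

\begin{lem}\label{lem:one}
There is a universal $K$ such that $\Pb(E(C,r))\ls KH_r(C)^{-1/2}$ for all $C\in\C$ and $r>0$.
\end{lem}

\begin{proof}
Write $H=H_r(C)=n+w+|d|$, where $n=n_r(C)$, $w=r^{-2}\Var Z_r(C)$ and $d=D_r(C)/r$. We may assume $H\gs6$. With $\xi=d+Z_r(C)/r$, we have $\Pb(E(C,r))=e^{-n}\,\Pb(|\xi|\ls1)$. This settles the case $n\gs H/3$.

If $|d|\gs H/3$, Chebyshev's inequality gives $\Pb(|\xi|\ls1)\ls w/(H/6)^2\ls36/H$.

Suppose finally that $w\gs H/3$. Since $1-\cos y\gs y^2/3$ on $[-1,1]$, we have $|\Eb e^{i\theta\xi}|\ls e^{-w\theta^2/3}$ for $|\theta|\ls1$. The function $\int_{-1}^1(1-|\theta|)e^{i\theta y}\dd\theta=2(1-\cos y)/y^2$ is non-negative, and at least $2/3$ on $[-1,1]$. Hence
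\[ \Pb(|\xi|\ls1)\ls\frac32\int_{-1}^1e^{-w\theta^2/3}\dd\theta\ls5w^{-1/2}.\qedhere \]
\end{proof}

As in \cite{Pr,MY}, subdividing improves such an estimate. We need the exponential form below.

\begin{prop}\label{prop:small}
There is a universal $c>0$ such that, for all $A\in\A$ and $\rho,r>0$,
\[ \Pb\big(\osc(A,3\rho)\ls r\big)\ls2\exp\big(-cH_A(\rho,r)\big). \]
\end{prop}

\begin{proof}
Choose a universal $M$ such that the bound of Lemma \ref{lem:one} is at most $1/2$ when $H_r\gs M$. Let $C\in\I(A,\rho)$. Since $\Phi(f/r)+|\Psi(f/r)|$ is integrable on $C$, Lemma \ref{lem:geo}(ii) provides an ordered partition of $C$ whose cells all satisfy $H_r\ls1$.

Group consecutive cells into blocks, closing a block as soon as its value of $H_r$ reaches $M$. This yields disjoint blocks $C_1,\dots,C_N\in\I(A,3\rho)$ with $M\ls H_r(C_i)\ls M+1$, and a remainder with $H_r<M$. By subadditivity, $H_r(C)\ls(N+1)(M+1)$.

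If $\osc(A,3\rho)\ls r$, then by Proposition \ref{prop:jump} there is almost surely no jump larger than $r$ in $C$. So all the events $E(C_i,r)$ occur. They are independent, so this has probability at most $2^{-N}\ls2\cdot2^{-H_r(C)/(M+1)}$. Optimize over $C$.
\end{proof}

We may assume that $\K$ is subexponential. Put $\rho_k=2^{-k}$, and let $\mathcal N_k$ be the set of centers of a minimal cover of $\K$ by balls of radius $\rho_k$. Fix rationals $h,\eps>0$ and put $r_k=\rho_{k+1}^h$. The series $\sum_k|\mathcal N_k|\exp(-c\rho_k^{-\eps})$ converges. By Proposition \ref{prop:small} and the Borel-Cantelli lemma, almost surely, for all large $k$ and all $A_0\in\mathcal N_k$,
\begin{equation}\label{eq:net}
H_{A_0}(2\rho_k,r_k)\gs\rho_k^{-\eps}\quad\Longrightarrow\quad\osc(A_0,6\rho_k)>r_k.
\end{equation}
We work on the event where this holds for all rational $h$ and $\eps$.

Let $A\in\K$ and let $h>\gamma(A)$ be rational. For some rational $\eps>0$, there are arbitrarily small $\rho$ with $H_A(\rho,\rho^h)\gs2\rho^{-\eps}$. For such a $\rho$, choose $k$ with $\rho_{k+1}<\rho\ls\rho_k$, and $A_0\in\mathcal N_k$ with $d_\A(A,A_0)<\rho_k$. By (\ref{eq:mono}),
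\[ H_{A_0}(2\rho_k,r_k)\gs H_A(\rho,r_k)\gs\tfrac12H_A(\rho,\rho^h)\gs\rho_k^{-\eps}. \]
So (\ref{eq:net}) gives $\osc(A,7\rho_k)\gs\osc(A_0,6\rho_k)>(\rho_k/2)^h$ for infinitely many $k$. Thus $\alpha_Y(A)\ls h$, and the upper bound is proved.

\paragraph{Proof of the lower bound}

The key estimate is uniform over all increments and does not involve $d_\A$.

\begin{prop}\label{prop:unif}
Let $k\in\N$ and let $W$ be measurable with $\int_W\Phi(f)\dd m<\infty$. Almost surely, the following holds for all large $j$, with $r=2^{-j}$. Every $C\in\C_k$ which is contained in $W$ and contains no jump of size larger than $r$ satisfies
\[ |\Delta Y_C|\ls K\,j\,r\,\big(1+H_r(C)\big). \]
\end{prop}

\begin{proof}
By Proposition \ref{prop:version}, we may replace $f$ by $f\one_W$. Then (\ref{eq:scal}) gives $\mu_r(\T)\ls4^j\mu_1(W)\ls8^j$ for large $j$. For $0\ls i\ls3j$, let $\mathcal E_i$ be the class of sets $C\in\C_k$ built from $\D$ with $\mu_r(C)\ls2^i$. Apply Lemma \ref{lem:max} to $Z_r/r$ and $\mathcal E_i$, with $v=2^i$, $\Lambda=8^j$ and $q=j$. Markov's inequality gives
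\[ \Pb\Big(\sup_{C\in\mathcal E_i}|Z_r(C)|>K\,j\,r\,2^i\Big)\ls e^{-j}. \]
Since $\sum_j(3j+1)e^{-j}<\infty$, almost surely none of these events occurs for large $j$. Taking the least $i$ with $C\in\mathcal E_i$ and using (\ref{eq:LI}), we obtain
\[ \Big|\Delta Y_C-D_r(C)-\sum_{s\in C,\,|J|>r}J\Big|\ls K\,j\,r\,(1+\mu_r(C)) \]
for all $C\in\C_k$ built from $\D$. For a general $C\in\C_k$, apply this to $C^n$ and let $n\to\infty$. Every term converges, by outer continuity or by dominated convergence. Finally, $|D_r(C)|\ls rH_r(C)$ and $\mu_r(C)\ls H_r(C)$.
\end{proof}

Apply Proposition \ref{prop:unif} with $k=0$ to the countably many sets $W=\V(A_0,\rho_0)$, with $A_0\in\D$ and $\rho_0$ rational, on which $\Phi(f)$ is integrable. Suppose that $f$ is integrable around $A$. Every ball centered at $A$ contains a ball $B_\A(A_0,\rho_0)$ of this countable family that contains $A$. By Lemma \ref{lem:geo}(i), one of the sets $W$ thus contains $\V(A,\rho)$ for all small $\rho$.

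Let $0<h<\min\{\gamma(A),\kappa(A)\}$ and $\eps>0$. For small $\rho$, choose $j$ with $\rho^h\ls r=2^{-j}<2\rho^h$. Then $J^*(A,\rho)\ls r$, and $H_A(\rho,r)=\bigO(\rho^{-\eps})$ by (\ref{eq:mono}). Therefore
\[ \osc(A,\rho)\ls K\,j\,r\,(1+H_A(\rho,r))=\bigO(\rho^{h-2\eps}). \]
This gives $\alpha_Y(A)\gs\min\{\gamma(A),\kappa(A)\}$ and completes the proof of Theorem \ref{th:all}.\qed

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Apply Theorem \ref{th:all} to $\K=\{A\}$, and write $\qd(s)=\qd(s,A)$. If some jump has $\qd(s)=0$, then $\kappa(A)=0$. Suppose that there is none.

The number of jumps with $0<\qd(s)<\rho$ and $|J|>\qd(s)^h$ is a Poisson variable whose mean is the integral defining $\chi(A)$. If $h<\chi(A)$, this number is almost surely finite for some $\rho$, and hence zero for all small $\rho$. So $J^*(A,\rho)\ls\rho^h$ for small $\rho$.

If $h>\chi(A)$, there are almost surely such jumps with $\qd(s)$ arbitrarily small, and each of them gives $J^*(A,2\qd(s))>\qd(s)^h$. Hence $\kappa(A)=\chi(A)$.
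\end{proof}

\subsection{$d_\T$-localized regularity}\label{ssec:loc}

Here we use the whole framework of \cite{HH}. Each $t\in\T$ is identified with the smallest set $A(t)\in\A$ containing it, and $d_\T(s,t)=d_\A(A(s),A(t))$. Let $d_\C$ be the extension of $d_\A$ to $\C$ given in \cite[Definition 1.19]{HH}. For $A=A(t)$, put
\[ \I'(A,\rho)=\{C\in\C_{p-1}:d_\C(C,A)<\rho,~C\subseteq B_\T(t,\rho)\}. \]
The localized exponent $\alpha_{Y,d_\T}(A)$ is defined like $\alpha_Y(A)$, with $\I'$ in place of $\I$ \cite[Proposition 3.3]{HH}. Define $\osc'$, $J'^*$, $\gamma'$, $\kappa'$ and $\chi'$ by replacing $\I(A,\rho)$, $\V(A,\rho)$ and $\qd(s,A)$ with $\I'(A,\rho)$, $B_\T(t,\rho)$ and $d_\T(s,t)$. The next result gives the exact value of the exponent that is bounded in \cite[Theorem 4.16]{HH}.

\begin{theo}
Let $A=A(t)$ and suppose that $\Phi(f)$ is integrable on some ball $B_\T(t,\rho_0)$. Then $\alpha_{Y,d_\T}(A)=\min\{\gamma'(A),\kappa'(A)\}$ almost surely. If $f=0$ $m$-a.e.\ on $\{s:d_\T(s,t)=0\}$, then $\kappa'(A)=\chi'(A)$ almost surely.
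\end{theo}

\begin{proof}
The lower bound follows as before from Proposition \ref{prop:unif}, now with $k=p-1$ and $W=B_\T(t,\rho_0)$. The proof that $\kappa'=\chi'$ is unchanged.

For the upper bound, let $C_n(s)$ be the left neighborhoods of \cite[Definition 1.8]{HH}. They form refining partitions and decrease to $\{s\}$, which has measure zero by (A3). If $s\in B_\T(t,\rho)$, then $C_n(s)\in\I'(A,\rho)$ for large $n$. Indeed, $C_n(s)\in\C_{p-1}$, its diameter tends to $0$, and $d_\C(C_n(s),A(s))\to0$ \cite[Definitions 1.15 and 1.25, Lemma 1.20]{HH}. Lemma \ref{lem:cell}, applied inside each element of $\bigcup_n\A_n$, gives almost surely $J'^*(A,\rho)\ls\osc'(A,\rho)$ for all $\rho$. So $\alpha_{Y,d_\T}(A)\ls\kappa'(A)$.

If $h>\gamma'(A)$, there are $\rho_n\to0$ and sets $F_n\in\I'(A,\rho_n)$ with $H_{\rho_n^h}(F_n)\to\infty$. By Lemma \ref{lem:one}, almost surely $E(F_n,\rho_n^h)$ fails for infinitely many $n$. Each failure implies $\osc'(A,\rho_n)>\rho_n^h$. Hence $\alpha_{Y,d_\T}(A)\ls h$.
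\end{proof}

\subsection{Examples and applications}

Recall that
\[ \beta=\inf\Big\{\theta>0:\int_{|x|\ls1}|x|^\theta\nu(\mathrm dx)<\infty\Big\}, \]
and that $\beta=\limsup_{u\to0}\log\bar\nu(u)/\log(1/u)$ when $\beta>0$. We call $X$ \emph{purely Poissonian} if $\sigma=0$ and if, in the case $\beta<1$, $b=\int_{|x|\ls1}x\,\nu(\mathrm dx)$.

\subsubsection{What $f$ and $\beta$ determine}

\begin{cor}\label{cor:beta}
Let $X$ be purely Poissonian with $\beta>0$. Suppose that $f$ is bounded on a vicinity of $A$ of finite measure, and set
\[ \ell(A)=\liminf_{\rho\to0^+}\frac{\log\int_{\V(A,\rho)}|f|^\beta\dd m}{\beta\log\rho}. \]
\begin{enumerate}[(i)]
\item $\gamma(A)\gs\ell(A)$, and $\alpha_Y(A)\gs\ell(A)$ almost surely.
\item If $\log\bar\nu(u)/\log(1/u)\to\beta$ as $u\to0$, then $\alpha_Y(A)=\ell(A)$ almost surely.
\item Let $a\gs0$ and $q>0$. If $m\{s\in\V(A,\rho):|f(s)|>\qd(s,A)^a\}\gs c\rho^q$ for all small $\rho$, then $\alpha_Y(A)\ls a+q/\beta$ almost surely.
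\end{enumerate}
\end{cor}

Item (iii) is the upper bound of (\ref{eq:HH}). A triple $(a,q,q')$ on the left of (\ref{eq:HH}) is one for which the set in (iii) has measure $\bigO(\rho^q)$ and its complement in $\V(A,\rho)$ has measure $\bigO(\rho^{q'})$. Then $\int_{\V(A,\rho)}|f|^\beta\dd m=\bigO(\rho^q+\rho^{q'+a\beta})$, so (i) contains the lower bound of (\ref{eq:HH}).

\begin{proof}
(i) Let $\theta>\beta$, with $\theta<1$ if $\beta<1$. We claim that
\begin{equation}\label{eq:pow}
\Phi(u)+|\Psi(u)|\ls K(1+|u|^\theta).
\end{equation}
For $|u|\ls1$, the left-hand side is at most $\Phi(1)+|b|+\bar\nu(1)$. For $|u|>1$, we have $\Phi(u)\ls\bar\nu(1)+|u|^{\theta\wedge2}\int_{|x|\ls1}|x|^{\theta\wedge2}\nu(\mathrm dx)$. Moreover, $\Psi(u)=bu-u\int_{1/|u|<|x|\ls1}x\,\nu(\mathrm dx)$, which equals $u\int_{|x|\ls1/|u|}x\,\nu(\mathrm dx)$ when $\beta<1$. The first form gives $|\Psi(u)|\ls K|u|^\theta$ if $\theta>1$, and the second gives it if $\theta<1$. This proves (\ref{eq:pow}).

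Let $0<h<h'<\ell(A)$ and take $\theta$ with $\theta h<\beta h'$. Since $f$ is bounded, $\int_{\V(A,\rho)}|f|^\theta\dd m=\bigO(\rho^{\beta h'})$. By (\ref{eq:pow}), $H_A(\rho,\rho^h)=\bigO(1)$, so $\gamma(A)\gs h$. Next, use $\bar\nu(1/|u|)\ls\Phi(u)$ and split the vicinity into the shells $2^{-k-1}\ls\qd(s,A)<2^{-k}$. The integral defining $\chi(A)$ is then at most $K+K\sum_k2^{-k(\beta h'-\theta h)}<\infty$, so $\chi(A)\gs h$. Finally, $\ell(A)>0$ forces $f=0$ a.e.\ on $\{\qd(\cdot,A)=0\}$. Theorem \ref{th:fixed} applies.

(ii) Let $\ell(A)<h'<h$ and choose $\eps>0$ with $(\beta-\eps)h>\beta h'$. We have $\bar\nu(1/y)\gs y^{\beta-\eps}-K$ for all $y>0$. Since $f$ is bounded, for $r=\rho^h$,
\[ n_r(\V(A,\rho))\gs c\,r^{\eps-\beta}\int_{\V(A,\rho)}|f|^\beta\dd m-K. \]
The integral is at least $\rho^{\beta h'}$ along a sequence $\rho\to0$, and the right-hand side tends to infinity along it. So almost surely $J^*(A,\rho)>\rho^h$ for arbitrarily small $\rho$, and $\alpha_Y(A)\ls\kappa(A)\ls h$.

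(iii) Let $0<2\eps<\beta$. Take $u_k\to0$ with $\bar\nu(u_k)\gs u_k^{\eps-\beta}$, and define $\rho_k$ by $\rho_k^q=u_k^{\beta-2\eps}$. The expected number of atoms with $s\in\V(A,\rho_k)$, $|f(s)|>\qd(s,A)^a$ and $|x|>u_k$ tends to infinity. Almost surely there is such an atom for infinitely many $k$. It gives a jump with $|J|>\qd(s,A)^h$, where $h=a+q/(\beta-2\eps)$. Hence $\kappa(A)\ls h$.
\end{proof}

\begin{ex}
On $\R_+$, let $f(s)=s^a\one_E(s)+s^{a'}\one_{E^c}(s)$, where $0\ls a<a'$, $q\gs1$ and $m(E\cap[0,\rho])\asymp\rho^q$. This is the example for which the bounds of \cite[Examples 4.22]{HH} do not match. We have $\int_0^\rho|f|^\beta\dd m=\bigO(\rho^{q+a\beta}+\rho^{1+a'\beta})$. Apply (i), and then (iii) with the pairs $(a+\eps,q)$ and $(a'+\eps,1)$. For every purely Poissonian $X$ with $\beta>0$, we get
\[ \alpha_Y(0)=\min\Big\{\frac q\beta+a,\ \frac1\beta+a'\Big\}\quad\text{a.s.} \]
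\end{ex}

\begin{ex}[Neither $(f,\beta)$ nor the jump exponent suffices]
Let $0<\beta<2$ and $\lambda>1$. Put $x_k=2^{-(2\lambda)^k}$ and $\rho_k=x_k^{2\beta}$, so that $x_{k+1}=\rho_k^{\lambda/\beta}$. On $\R_+$, let $f$ be the indicator of $\bigcup_k(\rho_k,2\rho_k]$. Then $\ell(0)=1/\beta$. If $X$ is symmetric $\beta$-stable, Corollary \ref{cor:beta}(ii) gives $\alpha_Y(0)=1/\beta$.

Now take $b=\sigma=0$ and $\nu=\sum_kx_k^{-\beta}(\delta_{x_k}+\delta_{-x_k})$, which has the same index $\beta$. Here $\Psi=0$. In $(\rho_k,2\rho_k]$, the expected number of jumps of size at least $x_k$ is $\bigO(x_k^\beta)$, which is summable. The expected number of jumps of size $x_{k+1}$ is $2\rho_k^{1-\lambda}\to\infty$. Hence $\kappa(0)=\lambda/\beta$ almost surely.

For $\rho_k<\rho\ls\rho_{k-1}$ and $k$ large,
\[ H_0(\rho,\rho^h)\ls2\rho_k\Phi(\rho_k^{-h})\ls K\rho_k\big(x_k^{-\beta}+\rho_k^{-2h}x_{k+1}^{2-\beta}\big). \]
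For $h<\lambda/\beta$, the atoms $\pm x_{k+1}$ of $\nu$ also give $H_0(3\rho_k,(3\rho_k)^h)\gs c\rho_k^{1-2h}x_{k+1}^{2-\beta}$. These two estimates determine $\gamma(0)$, and almost surely
\[ \frac1\beta~<~\alpha_Y(0)=\gamma(0)=\frac12+\lambda\Big(\frac1\beta-\frac12\Big)~<~\frac\lambda\beta=\kappa(0). \]
So the same $f$ and the same $\beta$ give two different exponents, and the gap grows without bound with $\lambda$. Moreover, the bound by the jumps is strict for this symmetric pure jump process.
\end{ex}

\begin{ex}[Integrability around $A$ is needed]\label{ex:sheet}
Let $Y$ be the Brownian sheet on $\R_+^2$, with $d_\A=d_m$ and $A=\{0\}$. Then $H_A(\rho,r)=\rho/r^2$, so $\gamma(A)=1/2$, while $\kappa(A)=\infty$. However, $\I(A,\rho)$ contains the disjoint rectangles $(2^n,2^{n+1}]\times[0,2^{-n-2}\rho]$, which all have area $\rho/4$. Hence $\osc(A,\rho)=\infty$ and $\alpha_Y(A)=0$ almost surely.
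\end{ex}

\subsubsection{The multifractal spectrum on $\R_+^p$}

Consider the basic example and write $\alpha_Y(t)=\alpha_Y([0,t])$. For $p=1$ and $f=1$, the spectrum below is Jaffard's \cite{Ja99}. The same expression appears for Lévy fields in \cite{DJ}.

\begin{cor}
Let $X$ be purely Poissonian with $\beta>0$. Let $f$ be locally bounded, with $|f|\gs c>0$ on some non-empty open set. Almost surely, for all $h\in[0,1/\beta)$,
\[ \dim_H\{t\in(0,\infty)^p:\alpha_Y(t)=h\}=p-1+\beta h. \]
For the Lévy sheet ($f=1$), moreover, almost surely $\alpha_Y\ls1/\beta$ everywhere on $(0,\infty)^p$, with equality almost everywhere.
\end{cor}

We use the mass transference principle \cite[Theorem 2]{BV}, restricted to an open interval $I$. Let $r_n\to0$, and let $g$ be a dimension function with $g(r)/r$ monotone near $0$. If $\limsup_nB(y_n,g(r_n))$ has full Lebesgue measure in $I$, then $\mathcal H^g(I\cap\limsup_nB(y_n,r_n))=\mathcal H^g(I)$.

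\begin{proof}
Since $m(\V([0,t],\rho))=\bigO(\rho)$, Corollary \ref{cor:beta}(i) gives $\gamma\gs1/\beta$ everywhere. By Theorem \ref{th:all}, almost surely $\{\alpha_Y=h\}=\{\kappa=h\}$ for all $h<1/\beta$. Let $Q=\prod_i(a_i,b_i)$ be a box on which $|f|\gs c$. It is enough to work in $(0,R)^p$ for each integer $R>\max_ib_i$, and to consider the atoms with $s\in[0,R+1]^p$.

\emph{Upper bound.} For $h>0$, let $F_i(h)$ be the set of $u\in\R$ such that $u=s_i$ for some atom, or $|u-s_i|<|x|^{1/h}$ for infinitely many atoms. These sets increase with $h$. Almost surely $\sum|x|^\theta<\infty$ for all $\theta>\beta$, so $\dim_HF_i(h)\ls\beta h$ for all $h$. A point $s$ of $\V([0,t],\rho)$ satisfies $|s_i-t_i|<\rho$ for some $i$. As $f$ is locally bounded,
\begin{equation}\label{eq:F}
t_i\notin F_i(h)\text{ for all }i\quad\Longrightarrow\quad\kappa(t)\gs h.
\end{equation}
Thus $\dim_H\{\kappa\ls h\}\ls p-1+\beta h$. The sets $N_i=\bigcup_{h<1/\beta}F_i(h)$ are Lebesgue-null, so $\kappa\gs1/\beta$ almost everywhere.

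\emph{Lower bound.} If $s\in Q$, $t_i>b_i$ for $i\gs2$ and $|s_1-t_1|<\rho$, then $s\in\V([0,t],\rho)$. Taking $t_1=s_1$ for an atom in $Q$ settles the case $h=0$.

For $h>0$, choose $u_k=e^{-y_k}\to0$ with $\bar\nu(u_k)\gs u_k^{2^{-k}-\beta}$, and set
\[ \psi(u)=u^\beta\exp\Big(\sum_k2^{-k}\min\{\log(1/u),y_k\}\Big). \]
The logarithmic slope of $\psi$ tends to $\beta$ at $0$, so $\psi$ increases on some interval $(0,u_0]$. Also $\psi(u_k)\bar\nu(u_k)\gs1$. Hence $\int_{|x|\ls u_0}\psi(|x|)\,\nu(\mathrm dx)=\infty$, since otherwise $\psi(u)\bar\nu(u)\to0$ by dominated convergence.

It follows that each $u\in(a_1,b_1)$ lies almost surely in infinitely many intervals $B(s_1,\psi(|x|))$, where $(s,x)$ ranges over the atoms with $s\in Q$ and $|x|\ls u_0$. By Fubini's theorem, almost surely this holds for almost every $u\in(a_1,b_1)$. This event does not depend on $h$.

Let $0<h<1/\beta$ and $g(r)=\psi(r^h)=r^{\beta h+o(1)}$. By mass transference, the set $L=(a_1,b_1)\cap\limsup B(s_1,|x|^{1/h})$, taken over the same atoms, has infinite $\mathcal H^g$-measure. The set $F=\bigcup_{h'<h}F_1(h')$ is $\mathcal H^g$-null, being a countable union of sets of dimension less than $\beta h$. So $\dim_H(L\setminus F)\gs\beta h$. On
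\[ (L\setminus F)\times\prod_{i\gs2}\big((b_i,R)\setminus N_i\big), \]
we have $\kappa\ls h$ by the definition of $L$, and $\kappa\gs h$ by (\ref{eq:F}). This product has dimension at least $\beta h+p-1$.

Finally, let $f=1$ and $t\in(0,\infty)^p$. Then $H_{[0,t]}(\rho,\rho^h)\gs c\rho\,\bar\nu(\rho^h)$ for small $\rho$. Taking $\rho^h=u_k$ shows that $\gamma(t)\ls h$ for every $h>1/\beta$. So $\alpha_Y=\min\{1/\beta,\kappa\}$ on $(0,\infty)^p$, which gives the last claim.
\end{proof}

\end{document}
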